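\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dmax}{d_{\max}}
\DeclareMathOperator{\supp}{supp}

\title{Unsplittable Multiflows\\ beyond Series-Parallel Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Majthoub Almoghrabi, Skutella, and Warode showed that the total arc flows of a multiflow in a series-parallel digraph are a convex combination of those of unsplittable multiflows, each deviating by less than the maximum demand~$\dmax$. Recent counterexamples rule out this bound for general acyclic digraphs, even with a single source. We prove that at most a polylogarithmic factor is lost. In every acyclic digraph with~$m$ arcs, every single-source flow is a convex combination of unsplittable flows that deviate from it by~$O(\log^{3/2}m)\,\dmax$ on each arc. To our knowledge, no polylogarithmic two-sided or cost-preserving bound was known for general acyclic digraphs. Our main theorem contains both results. For digraphs composed recursively from pieces with at most~$w$ arcs, the deviation is~$O(\log^{3/2}w)\,\dmax$, whatever the size of the digraph. Commodities may have different sources, subject to a condition that always holds in series-parallel digraphs and cannot be dropped in general. The proofs yield deterministic polynomial-time rounding algorithms.
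\end{abstract}

\section{Introduction}

A network flow may spread a commodity over many paths. Often, however, a commodity is a single shipment or connection that has to stay in one piece. This leads to \emph{unsplittable} multiflows~\cite{Kleinberg}, in which every commodity~$i\in[k]\coloneqq\{1,\dots,k\}$ sends its whole demand~$d_i$ along one path from its source~$s_i$ to its sink~$t_i$.

It is NP-hard to decide whether given arc capacities admit an unsplittable multiflow. One therefore starts from a fractional multiflow with total arc flows~$x=(x_e)_{e\in E}$ and looks for an unsplittable one whose total arc flows~$y$ satisfy
\begin{equation}\label{eq:dev}
|y_e-x_e|\leq C\,\dmax\qquad\text{for every arc~$e\in E$,}
\end{equation}
where~$\dmax\coloneqq\max_id_i$ and~$C$ is small. A stronger goal is to write~$x$ as a convex combination of such vectors~$y$. Equivalently, for all arc costs, one of them should cost no more than~$x$.

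\paragraph*{Single-source unsplittable flows.}
Suppose that all commodities share one source and that the digraph is acyclic. Dinitz, Garg, and Goemans~\cite{DGG} achieve the upper bounds~$y_e\leq x_e+\dmax$, and Morell and Skutella~\cite{MS} achieve, with a different flow, the lower bounds~$y_e\geq x_e-\dmax$. Goemans conjectured that the upper bounds can be met without increasing the cost. Morell and Skutella conjectured that~\eqref{eq:dev} can be met with~$C=1$, even by all members of a convex combination. All of these conjectures were refuted in 2026: Goemans' conjecture by Rybin~\cite{Rybin}, and the two-sided conjecture without costs by B\'erczi, Liu, Reis, and Tarnawski~\cite{BLRT}. The following relaxation remains open.

\begin{conjecture}[cf.~\cite{STVZ}]\label{conj}
There is a constant~$C$ such that every single-source flow in an acyclic digraph is a convex combination of unsplittable flows satisfying~\eqref{eq:dev}.
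\end{conjecture}

Swamy, Traub, Vargas Koch, and Zenklusen~\cite{STVZ} show that it suffices to find one unsplittable flow satisfying~\eqref{eq:dev}, at the price of doubling~$C$. They also point out that a bound of~$O(\dmax)$ is unknown even for the one-sided cost version. The conjectured statement holds with~$C=1$ if the demands divide one another~\cite{Skutella,MS}. Traub, Vargas Koch, and Zenklusen~\cite{TVZ} prove it with~$C=2$ for planar digraphs, and the journal version of their paper also treats bounded genus.

For arbitrary digraphs and demands, the known guarantees deteriorate as the flow values grow. One can achieve~$y_e\leq2x_e+\dmax$ without increasing a nonnegative cost~\cite{Skutella}, or~$x_e/2-\dmax\leq y_e\leq2x_e+\dmax$~\cite{MS}. Randomized rounding~\cite{RT} deviates by~$O(\sqrt{x_e\dmax\log m}+\dmax\log m)$, where~$m\coloneqq|E|$. Logarithmic bounds are known for prefix-constrained assignment problems~\cite{BRS,BLRT}, which cover a special family of single-source networks.

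\paragraph*{Multiflows in series-parallel digraphs.}
In series-parallel digraphs the value~$C=1$ does suffice, and the commodities may be arbitrary.

\begin{theorem}[Majthoub Almoghrabi, Skutella, and Warode~\cite{MSW}]\label{thm:MSW}
Let~$x$ be the total flow of a multiflow in a series-parallel digraph. Then~$x$ is a convex combination of total flows~$y$ of unsplittable multiflows with~$|y_e-x_e|<\dmax$ for all arcs~$e$.
\end{theorem}

The proof in~\cite{MSW} rearranges the multiflow until at most two commodities are fractional in each component of the series-parallel decomposition. This step depends on the structure of the digraph, and we take a different route.

\paragraph*{Contribution and outline.}
We first prove Conjecture~\ref{conj} up to a polylogarithmic factor, without any assumption on the acyclic digraph or the demands. Throughout,~$\log$ is the binary logarithm and
\[
\theta(m)\coloneqq25\,(\log m)^{3/2}.
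\]

\begin{theorem}\label{thm:single}
Let~$x$ be a single-source flow in an acyclic digraph with~$m$ arcs.
\begin{enumerate}[(a)]
\item One can efficiently compute an unsplittable flow~$y$ satisfying~\eqref{eq:dev} with~$C=\theta(m)$. Moreover,~$y_e=x_e$ for every arc~$e$ that lies on no undirected cycle in the support of~$x$.
\item The flow~$x$ is a convex combination of unsplittable flows satisfying~\eqref{eq:dev} with~$C=2\theta(m)$. For any arc costs, such a flow of cost at most that of~$x$ can be computed efficiently.
\end{enumerate}
\end{theorem}

Here, \emph{efficiently} means in deterministic polynomial time for rational input. If the costs are nonnegative, directed cycles can be cancelled beforehand. Hence Goemans' conjecture holds in every digraph once~$\dmax$ is replaced by~$2\theta(m)\dmax$.

Our main result makes this bound local and admits several sources. A series-parallel digraph is built by repeatedly replacing an arc with two arcs in series or in parallel. We allow an arc to be replaced by any acyclic digraph with a start node and an end node, and record the process in a \emph{decomposition tree}. Its \emph{order}~$w$ is~$1$ if only series and parallel replacements occur, and is otherwise the largest number of arcs in a replacement. An instance is \emph{compatible} with the tree if, roughly speaking, every commodity splits into parts that each begin at the start node of a component and stay inside it. Section~\ref{sec:prelim} gives the precise definitions.

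\begin{theorem}\label{thm:main}
Consider a multiflow instance that is compatible with a decomposition tree of order~$w$. The total flow~$x$ of any multiflow is a convex combination of total flows~$y$ of unsplittable multiflows with
\[
|y_e-x_e|<\bigl(1+100\,(\log w)^{3/2}\bigr)\,\dmax\qquad\text{for every arc~$e\in E$.}
\]
\end{theorem}

For~$w=1$ every instance is compatible, and the statement is exactly Theorem~\ref{thm:MSW}. We quote this case and prove the cases~$w\geq2$. At the other extreme, every single-source instance on an acyclic digraph is covered with~$w\leq m$. In between, Conjecture~\ref{conj} follows for every class of digraphs of bounded order. Such classes contain digraphs of arbitrarily large genus. Beyond series-parallel digraphs, some condition on the commodities is unavoidable.

\begin{theorem}\label{thm:lower}
For every~$j\geq1$ there is a digraph with~$9\cdot2^j-8$ arcs and a decomposition tree of order~$10$, together with a multiflow with unit demands and total flow~$x$, that has the following property. Every representation of~$x$ as a convex combination of total flows of unsplittable multiflows uses a vector~$y$ with~$y_e\geq x_e+j/2$ for some arc~$e$.
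\end{theorem}

Conjecture~\ref{conj} itself remains open. For planar digraphs and for the assignment networks mentioned above, the specialized bounds are smaller than that of Theorem~\ref{thm:single}.

Our algorithm moves the sinks backwards to the source, as in~\cite{DGG}. It fixes the flow on one arc at a time and reroutes the rounding error as an electrical flow through the arcs that are not yet fixed. In Section~\ref{sec:energy} we show that the energies of these flows sum to~$O(\log m)$ times the total resistance, whatever the order in which arcs are fixed. Section~\ref{sec:single} turns this into a bound for each individual arc. In Section~\ref{sec:convex} we show that errors need not accumulate along a decomposition tree, and prove Theorem~\ref{thm:main}. Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}.

Several of our tools have precedents. Electrical flows with multiplicatively updated resistances appear in~\cite{CKMST}, and our choice of signs is a variant of Spencer's hyperbolic cosine method~\cite{Spencer}. Signed circulations are used to delete arcs in Eulerian sparsification; see, e.g.,~\cite{PSZZ}. The energy bound is related to cycle bases of low congestion~\cite{FH,LPS}, but our order of arcs is dictated by the rounding process. Its proof is in the spirit of the determinant bound in discrepancy theory~\cite{LSV}. The step from a single rounding to a convex combination is taken from~\cite{STVZ}, and subdividing commodities is taken from~\cite{MSW}.

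\section{Preliminaries and notation}\label{sec:prelim}

\paragraph{Multiflows.}
Let~$G=(V,E)$ be an acyclic digraph, possibly with parallel arcs. Paths are always directed. Every commodity~$i\in[k]$ has a demand~$d_i>0$ and distinct nodes~$s_i,t_i$ joined by an $s_i$--$t_i$~path. A \emph{multiflow} distributes each demand~$d_i$ over $s_i$--$t_i$~paths, and it is \emph{unsplittable} if it uses one path per commodity. Its \emph{total flow}~$x\in\R^E_{\geq0}$ records the amount sent through each arc. We write~$x(A)\coloneqq\sum_{e\in A}x_e$ and~$\supp x\coloneqq\{e:x_e\neq0\}$. The sets of arcs entering and leaving a node~$v$ are~$\delta^-(v)$ and~$\delta^+(v)$.

A vector~$x\in\R^E_{\geq0}$ is a \emph{flow} from a node~$s$ with \emph{node demands}~$b_v\geq0$ if
\[
x(\delta^-(v))-x(\delta^+(v))=b_v\qquad\text{for all~$v\neq s$.}
\]
If all commodities have source~$s$, the total flows of multiflows are precisely the flows with node demands~$b_v=\sum_{i:t_i=v}d_i$. In this case we do not distinguish a multiflow from its total flow.

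\paragraph{Circulations.}
A \emph{cycle} is a cycle of the underlying undirected multigraph. An arc~$e\in F\subseteq E$ is a \emph{bridge of~$F$} if it lies on no cycle contained in~$F$. A \emph{circulation in~$F$} is a vector~$g\in\R^E$, with entries of either sign, such that~$\supp g\subseteq F$ and~$g(\delta^-(v))=g(\delta^+(v))$ for all~$v\in V$. It vanishes on the bridges of~$F$. Traversing a cycle in one of its two directions gives a circulation with entries in~$\{0,\pm1\}$, called a \emph{signed cycle}. Every circulation is a positive combination of signed cycles whose nonzero entries agree with it in sign.

\paragraph{Decomposition trees.}
A \emph{skeleton} is an acyclic digraph with at least two arcs, a \emph{start node} from which every node is reachable, and an \emph{end node} without outgoing arcs. Other nodes may lack outgoing arcs too. The \emph{series} skeleton is a path with two arcs, and the \emph{parallel} skeleton consists of two parallel arcs.

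A \emph{decomposition tree} of~$G$ is a rooted tree~$T$ with node set~$V_T$. Each~$\omega\in V_T$ represents a subdigraph~$G_\omega$, called a \emph{component}, with start node~$u_\omega$ and end node~$v_\omega$. The root represents~$G$, and the following conditions hold.
\begin{itemize}
\item If~$\omega$ is a leaf, then~$G_\omega$ is a single arc from~$u_\omega$ to~$v_\omega$.
\item Otherwise,~$\omega$ has a skeleton~$H_\omega$ with start node~$u_\omega$ and end node~$v_\omega$, whose arcs correspond to the children of~$\omega$. The component~$G_\omega$ arises from~$H_\omega$ by replacing the arc of each child~$\omega'$ with~$G_{\omega'}$. The tail of this arc is identified with~$u_{\omega'}$ and its head with~$v_{\omega'}$, and all other nodes of~$G_{\omega'}$ are new.
\end{itemize}
The \emph{order} of~$T$ is~$1$ if every skeleton is series or parallel. Otherwise it is the maximum number of arcs of a skeleton. Thus~$G$ has a tree of order~$1$ if and only if it is series-parallel in the sense of~\cite{MSW}.

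The nodes of~$G_\omega$ other than~$u_\omega$ and~$v_\omega$ are its \emph{inner nodes}. All arcs of~$G$ incident with them belong to~$G_\omega$. A path can enter the set of inner nodes only from~$u_\omega$, and it can leave this set only towards~$v_\omega$.

\paragraph{Compatible instances.}
Suppose that a node~$p\notin\{s_i,t_i\}$ lies on every $s_i$--$t_i$~path. We may then \emph{subdivide} commodity~$i$ into one commodity from~$s_i$ to~$p$ and one from~$p$ to~$t_i$, both of demand~$d_i$. Since~$G$ is acyclic, this changes neither the set of total flows of multiflows nor that of unsplittable multiflows.

\begin{definition}
Commodity~$i$ is \emph{anchored} at~$\omega\in V_T$ if~$s_i=u_\omega$ and every $s_i$--$t_i$~path of~$G$ lies in~$G_\omega$. An instance is \emph{compatible} with~$T$ if repeated subdivision turns it into an instance in which every commodity is anchored at some node of~$T$.
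\end{definition}

This relaxes the aligned instances of~\cite{MSW}, where~$t_i=v_\omega$ is required as well.

\begin{observation}
If~$T$ has order~$1$, then every instance is compatible with~$T$.
\end{observation}

\begin{proof}
We show, by induction from the leaves, that a commodity~$i$ whose paths all lie in~$G_\omega$ can be subdivided into anchored commodities. There is nothing to prove if~$s_i=u_\omega$, which covers the leaves. Let~$s_i\neq u_\omega$. If~$H_\omega$ is parallel, then~$s_i$ is an inner node of a child component, which contains all paths of~$i$. If~$H_\omega$ is series, then either one child component contains all paths of~$i$, or the middle node of~$H_\omega$ is an interior node of all of them. In the latter case we subdivide there, and the paths of each part lie in one child component.
\end{proof}

\begin{example}
Consider a single-source instance on an acyclic digraph with~$m\geq2$ arcs, where nodes that cannot be reached from the source have been deleted. The digraph is itself a skeleton. It thus has a decomposition tree of order at most~$m$, and all commodities are anchored at the root. On the other hand, repeated use of one fixed nonplanar skeleton, together with the series and parallel skeletons, produces digraphs of bounded order and unbounded genus.
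\end{example}

\section{Circulations of small energy}\label{sec:energy}

Given \emph{resistances}~$r\in\R^E_{>0}$, the \emph{energy} of a vector~$g\in\R^E$ is~$\sum_{f\in E}r_fg_f^2$. For an arc~$e\in F\subseteq E$ that is not a bridge of~$F$, let
\[
W(F,e,r)\coloneqq\min\Bigl\{\sum_{f\in E}r_fg_f^2:\text{$g$ is a circulation in~$F$ with~$g_e=1$}\Bigr\}.
\]
We call the unique minimizer the \emph{electrical circulation} through~$e$ in~$F$. The value~$W(F,e,r)$ is nondecreasing in~$r$.

\begin{observation}\label{obs:one}
The electrical circulation~$g$ through~$e$ satisfies~$|g_f|\leq1$ for all~$f\in E$.
\end{observation}

\begin{proof}
Write~$g$ as a positive combination of signed cycles that agree with it in sign. A cycle avoiding~$e$ could be dropped, which would decrease the energy. So all cycles contain~$e$, and their coefficients sum to~$g_e=1$.
\end{proof}

A single electrical circulation can have energy as large as~$r(E)$. The next lemma shows that few of them come close to this if each distinguished arc is deleted after its use. Let~$\eta_m\coloneqq1+\frac12+\dots+\frac1m$.

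\begin{lemma}\label{lem:energy}
Let~$E\supseteq F_1\supseteq\dots\supseteq F_n$. For each~$j\in[n]$, let~$e_j\in F_j$ be an arc that is not a bridge of~$F_j$, and assume that~$e_j\notin F_{j+1}$ for~$j<n$. Then, for all resistances~$r$,
\[
\sum_{j=1}^nW(F_j,e_j,r)\leq3\,\eta_m\,r(E).
\]
\end{lemma}

\begin{proof}
Write~$W_j\coloneqq W(F_j,e_j,r)$. We first prove that
\begin{equation}\label{eq:product}
\prod_{j=1}^nW_j\leq\frac{r(E)^n}{n!}.
\end{equation}
The sets~$F_j\setminus\{e_j\}$ are nested. We can therefore choose forests~$B_n\subseteq\dots\subseteq B_1$ such that~$B_j$ is a maximal forest in~$F_j\setminus\{e_j\}$. Since~$e_j$ is not a bridge of~$F_j$, the set~$B_j\cup\{e_j\}$ contains a cycle. Let~$c_j$ be the corresponding signed cycle with entry~$1$ at~$e_j$. As~$B_1\supseteq B_j$ is a forest, we have~$e_j\notin B_1$, and~$c_j$ is the fundamental cycle of~$e_j$ with respect to~$B_1$. Hence the~$m\times n$ matrix~$M$ with columns~$c_1,\dots,c_n$ is totally unimodular; it is a network matrix extended by unit rows and zero rows, see~\cite[Section~19.3]{Schrijver}.

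Let~$R$ be the diagonal matrix with entries~$r_f$, and let~$M_I$ consist of the rows of~$M$ indexed by~$I\subseteq E$. The Cauchy--Binet formula gives
\[
\det(M^\top RM)=\sum_{|I|=n}\det(M_I)^2\prod_{f\in I}r_f\leq\sum_{|I|=n}\prod_{f\in I}r_f\leq\frac{r(E)^n}{n!}.
\]
The left-hand side is the Gram determinant of~$c_1,\dots,c_n$ for the inner product given by~$R$. By Gram--Schmidt orthogonalization, it is the product over~$j$ of the minimum energy of a vector in~$c_j+\operatorname{span}(c_{j+1},\dots,c_n)$. Every such vector is a circulation in~$F_j$. Its entry at~$e_j$ is~$1$, because~$c_{j+1},\dots,c_n$ are supported in~$F_{j+1}$. Its energy is therefore at least~$W_j$, which proves~\eqref{eq:product}.

Every subsequence of the pairs~$(F_j,e_j)$ again satisfies the hypothesis of the lemma. Apply~\eqref{eq:product} to the~$\ell$ pairs with the largest values~$W_j$. Since~$\ell!\geq(\ell/3)^\ell$, the~$\ell$-th largest value is at most~$3r(E)/\ell$. The arcs~$e_j$ are distinct, so~$n\leq m$, and summing over~$\ell$ completes the proof.
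\end{proof}

\section{Rounding single-source flows}\label{sec:single}

In this section we prove Theorem~\ref{thm:single}(a). Let~$s$ be the common source, and scale the instance so that~$\dmax=1$. We assume~$m\geq2$, since otherwise~$x$ is already unsplittable.

\subsection{Closing arcs and pushing flow}

We maintain a vector~$y\in\R^E_{\geq0}$ and a set~$F\subseteq E$ of \emph{open} arcs. All other arcs are \emph{closed}. Each commodity~$i$ has a current position~$p_i\in V$ and a $p_i$--$t_i$~path~$P_i$ consisting of closed arcs. We keep the invariants
\begin{align}
y(\delta^-(v)\cap F)-y(\delta^+(v)\cap F)&=\sum_{i:p_i=v}d_i&&\text{for all~$v\neq s$,}\label{eq:inv1}\\
y_e&=\sum_{i:e\in P_i}d_i&&\text{for all~$e\in E\setminus F$.}\label{eq:inv2}
\end{align}
They hold at the start, when~$y=x$, $F=E$, $p_i=t_i$, and all paths~$P_i$ are empty. Once~$F=\emptyset$, invariant~\eqref{eq:inv1} forces~$p_i=s$ for all~$i$. By~\eqref{eq:inv2},~$y$ is then an unsplittable flow.

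\begin{definition}
Let~$e$ be an open arc, and let~$i_1<\dots<i_\ell$ be the commodities positioned at its head. The \emph{stopping values} of~$e$ are the sums~$d_{i_1}+\dots+d_{i_j}$ for~$j=0,1,\dots,\ell$. The \emph{gap}~$\gamma_e$ is the distance from~$y_e$ to a nearest stopping value.
\end{definition}

Zero is always a stopping value, so~$\gamma_e\leq y_e$. An arc~$e$ with~$y_e=d_{i_1}+\dots+d_{i_j}$ can be \emph{closed} as follows. We move the commodities~$i_1,\dots,i_j$ to the tail of~$e$, prepend~$e$ to their paths, and remove~$e$ from~$F$. This preserves~\eqref{eq:inv1} and~\eqref{eq:inv2}. If no arc can be closed, we change~$y$ by a circulation.

\begin{lemma}\label{lem:push}
Suppose that~$F\neq\emptyset$ and that every open arc has positive gap. Then some open arc is not a bridge of~$F$. Among these arcs, let~$e$ have minimum gap. Let~$a$ be a nearest stopping value of~$e$, let~$g$ be the electrical circulation through~$e$ in~$F$ for arbitrary resistances, and set~$h\coloneqq(y_e-a)\,g$. Then
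\[
\gamma_e\leq\tfrac12\qquad\text{and}\qquad|h_f|\leq\min\{\gamma_e,y_f\}\quad\text{for all~$f\in E$.}
\]
\end{lemma}

\begin{proof}
Every open arc carries positive flow. By~\eqref{eq:inv1}, every node other than~$s$ with an outgoing open arc also has an incoming open arc. As~$G$ is acyclic, the tail of every open arc is reachable from~$s$ along open arcs, and no open arc enters~$s$.

Choose a node~$v$ with an incoming open arc~$e'$ and no outgoing open arc. Then~$v\neq s$, and by~\eqref{eq:inv1} the open arcs entering~$v$ together carry the total demand~$D$ positioned at~$v$. The stopping values of~$e'$ increase from~$0$ to~$D$ in steps of size at most~$1$, and~$0\leq y_{e'}\leq D$. Thus~$\gamma_{e'}\leq\frac12$. Since~$\gamma_{e'}>0$, we have~$y_{e'}\neq D$, so a second open arc~$e''$ enters~$v$. The tails of~$e'$ and~$e''$ are reachable from~$s$ along open paths, which avoid~$v$. Therefore~$e'$ is not a bridge of~$F$. It follows that~$e$ exists and that~$\gamma_e\leq\frac12$.

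If~$f$ is closed or is a bridge of~$F$, then~$h_f=0$. For every other arc, Observation~\ref{obs:one} and the choice of~$e$ give~$|h_f|\leq\gamma_e\leq\gamma_f\leq y_f$.
\end{proof}

A \emph{push} replaces~$y$ by~$y+\sigma h$ for a sign~$\sigma\in\{-1,+1\}$. By Lemma~\ref{lem:push}, both signs keep~$y$ nonnegative. Both preserve the invariants, because~$h$ is a circulation in~$F$. If~$\sigma=-1$, the new flow on~$e$ equals~$a$, and~$e$ can be closed. We call such a push \emph{successful}.

\subsection{Choosing resistances and signs}

With random signs, half of the pushes would be successful, and Lemma~\ref{lem:energy} bounds the total energy of those. Algorithm~\ref{alg} chooses the signs deterministically. It also raises the resistance of arcs whose flow has changed a lot, so that later pushes avoid them. The variable~$q_f$ is the sum of the squared changes on arc~$f$, and~$\pi^+_f,\pi^-_f$ control the signed sum of these changes. Let~$\lambda$ be the smallest positive integer with~$\lambda^2\geq6\eta_m$.

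\begin{algorithm}[ht]
\DontPrintSemicolon
Set~$y\leftarrow x$, $F\leftarrow E$, and~$p_i\leftarrow t_i$, $P_i\leftarrow\emptyset$ for all~$i\in[k]$\;
Set~$q_f\leftarrow0$ and~$\pi^+_f,\pi^-_f\leftarrow1$ for all~$f\in E$\;
\While{$F\neq\emptyset$}{
\eIf{some open arc has gap zero}{
Close this arc\;
}{
Set~$r_f\leftarrow2^{\lfloor q_f/\lambda^2\rfloor}$ for all~$f\in E$\;
Choose~$e$ and~$h$ as in Lemma~\ref{lem:push} for the resistances~$r$, and set~$W\leftarrow W(F,e,r)$\;
Choose~$\sigma\in\{-1,+1\}$ with~$\sigma\cdot\bigl(1+\frac{W}{\lambda^2}+\frac1\lambda\sum_{f}(\pi^+_f-\pi^-_f)h_f\bigr)\leq0$\label{line:sign}\;
Set~$y\leftarrow y+\sigma h$\;
Set~$q_f\leftarrow q_f+h_f^2$ and~$\pi^\pm_f\leftarrow\pi^\pm_f\,(1\pm\sigma h_f/\lambda)$ for all~$f\in E$\;
\lIf{$\sigma=-1$}{close~$e$}
}
}
\caption{Rounding a single-source flow.}\label{alg}
\end{algorithm}

Since~$|h_f|\leq\frac12$, the numbers~$\pi^\pm_f$ stay positive. One inequality bounds the number of pushes and all auxiliary variables at once.

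\begin{lemma}\label{lem:potential}
After~$n$ pushes of Algorithm~\ref{alg},
\begin{equation}\label{eq:potential}
n+\sum_{f\in E}\bigl(\pi^+_f+\pi^-_f+2^{q_f/\lambda^2}\bigr)\leq6m.
\end{equation}
\end{lemma}

\begin{proof}
Let~$\sigma_j$ and~$W_j$ be the values of~$\sigma$ and~$W$ in the~$j$-th push. Define
\[
\Pi\coloneqq\sum_{f\in E}(\pi^+_f+\pi^-_f)\qquad\text{and}\qquad\Phi\coloneqq\sum_{f\in E}2^{q_f/\lambda^2}.
\]
Initially,~$\Pi=2m$ and~$\Phi=m$. A push changes~$\Pi$ by~$\frac\sigma\lambda\sum_f(\pi^+_f-\pi^-_f)h_f$. The choice in line~\ref{line:sign} therefore guarantees that, after~$n$ pushes,
\begin{equation}\label{eq:signs}
\Pi+\sum_{j=1}^n\sigma_j+\frac1{\lambda^2}\sum_{j=1}^n\sigma_jW_j\leq2m.
\end{equation}
We bound the two sums from below. Let~$J\subseteq[n]$ be the set of successful pushes. Each of them closes an arc, so~$|J|\leq m$ and
\begin{equation}\label{eq:count}
\sum_{j=1}^n\sigma_j=n-2|J|\geq n-2m.
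\end{equation}

Before a push we have~$2^{q_f/\lambda^2}\leq2r_f$. Moreover,~$2^\alpha-1\leq\alpha$ for~$\alpha\in[0,1]$. Hence the push increases~$\Phi$ by
\[
\sum_{f\in E}2^{q_f/\lambda^2}\bigl(2^{h_f^2/\lambda^2}-1\bigr)\leq\frac2{\lambda^2}\sum_{f\in E}r_fh_f^2=\frac{2\gamma_e^2\,W}{\lambda^2}\leq\frac W{2\lambda^2}.
\]
Summing over all pushes gives
\begin{equation}\label{eq:all}
\sum_{j=1}^nW_j\geq2\lambda^2(\Phi-m).
\end{equation}

Now let~$r^*_f\coloneqq2^{q_f/\lambda^2}$, with the values~$q_f$ after~$n$ pushes. Since~$q_f$ never decreases,~$r^*$ dominates all resistances used so far, and~$r^*(E)=\Phi$. The pairs~$(F,e)$ of the successful pushes satisfy the hypothesis of Lemma~\ref{lem:energy}, because~$e$ is closed immediately after the push. That lemma holds for every such sequence and all resistances, so we may apply it to~$r^*$. By the monotonicity of~$W(F,e,\cdot)$,
\begin{equation}\label{eq:successful}
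\sum_{j\in J}W_j\leq3\eta_m\Phi\leq\frac{\lambda^2}2\,\Phi.
\end{equation}
Combining~\eqref{eq:all} and~\eqref{eq:successful}, we obtain
\[
\frac1{\lambda^2}\sum_{j=1}^n\sigma_jW_j=\frac1{\lambda^2}\Bigl(\sum_{j=1}^nW_j-2\sum_{j\in J}W_j\Bigr)\geq2(\Phi-m)-\Phi=\Phi-2m.
\]
Together with~\eqref{eq:signs} and~\eqref{eq:count}, this yields~$\Pi+n+\Phi\leq6m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}(a)}

\begin{proof}[Proof of Theorem~\ref{thm:single}(a)]
By Lemma~\ref{lem:potential}, Algorithm~\ref{alg} performs at most~$6m$ pushes. Every other iteration closes an arc. So the algorithm terminates, and the final vector~$y$ is an unsplittable flow with paths~$P_i$.

Fix an arc~$f$. By~\eqref{eq:potential}, the final values satisfy~$\pi^\pm_f\leq6m$ and~$q_f/\lambda^2\leq\log(6m)$. The changes~$\sigma h_f$ sum to~$y_f-x_f$, and their squares sum to~$q_f$. Since~$\ln(1+\alpha)\geq\alpha-\alpha^2$ for~$|\alpha|\leq\frac12$, we get
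\[
\ln(6m)\geq\ln\pi^\pm_f\geq\pm\frac{y_f-x_f}\lambda-\frac{q_f}{\lambda^2}.
\]
Thus~$|y_f-x_f|\leq(1+\ln2)\,\lambda\log(6m)$. For~$m\geq2$ we have~$\eta_m\leq\frac32\log m$, and hence~$\lambda\leq3\sqrt{\log m}+1\leq4\sqrt{\log m}$. Also~$\log(6m)\leq3.6\log m$ and~$1+\ln2\leq1.7$. Altogether,
\begin{equation}\label{eq:slack}
|y_f-x_f|\leq24.5\,(\log m)^{3/2}\leq\theta(m).
\end{equation}

Arcs with~$x_e=0$ have gap zero and are closed before the first push. Every push therefore adds a circulation in~$\supp x$. Such a circulation vanishes on all arcs that lie on no cycle in~$\supp x$.

It remains to bound the encoding lengths. By~\eqref{eq:potential}, the resistances are integers between~$1$ and~$6m$. The electrical circulation is found by solving a linear system with integer coefficients of absolute value~$O(m)$. By Cramer's rule, its entries have a common denominator of polynomial encoding length. A push multiplies a common denominator of~$y$ and the demands by this number, and there are at most~$6m$ pushes. So~$y$ and all vectors~$h$ have polynomial encoding length. The same holds for~$q_f$ and~$\pi^\pm_f$, which are sums and products of at most~$6m$ numbers of polynomial encoding length.
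\end{proof}

\section{Convex decompositions of multiflows}\label{sec:convex}

We first explain how a rounding that respects the support yields a convex combination. We then construct such a rounding along a decomposition tree.

\subsection{From one rounding to a convex combination}

The following lemma is a special case of a theorem of Swamy, Traub, Vargas Koch, and Zenklusen~\cite{STVZ}, which builds on work of Linhares and Swamy. We include its short proof.

\begin{lemma}[\cite{STVZ}]\label{lem:convex}
Let~$Q=\{\xi\in\R^N_{\geq0}:A\xi=b\}$, let~$Z\subseteq Q$ be finite, and let~$\Delta\geq0$. Suppose that every~$\xi\in Q$ can be rounded to some~$\zeta\in Z$ with~$\supp\zeta\subseteq\supp\xi$ and~$\|\zeta-\xi\|_\infty\leq\Delta$. Then, for every~$\xi\in Q$ and~$c\in\R^N$, one linear program and one rounding produce a vector~$\zeta\in Z$ with
\[
c^\top\zeta\leq c^\top\xi\qquad\text{and}\qquad\|\zeta-\xi\|_\infty\leq2\Delta.
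\]
In particular,~$\xi$ is a convex combination of vectors~$\zeta\in Z$ with~$\|\zeta-\xi\|_\infty\leq2\Delta$.
\end{lemma}

\begin{proof}
Let~$\xi^*$ minimize the cost~$c$ over the polytope~$Q'\coloneqq\{\xi'\in Q:\|\xi'-\xi\|_\infty\leq\Delta\}$, and round~$\xi^*$ to~$\zeta$. Then~$\|\zeta-\xi\|_\infty\leq2\Delta$. For small~$\alpha\in(0,1)$, the vector~$\xi^*+\alpha(\xi-\zeta)$ lies in~$Q$, since~$\supp\zeta\subseteq\supp\xi^*$. It differs from~$\xi$ by~$(1-\alpha)(\xi^*-\xi)+\alpha(\xi^*-\zeta)$ and so lies in~$Q'$. The optimality of~$\xi^*$ gives~$c^\top(\xi-\zeta)\geq0$. As~$c$ is arbitrary, the last statement follows from the separation theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}(b)]
Apply Lemma~\ref{lem:convex} to the set~$Q$ of flows that satisfy the demands and the set~$Z$ of unsplittable flows. Theorem~\ref{thm:single}(a) provides the rounding, with~$\Delta=\theta(m)\dmax$. By~\eqref{eq:slack}, the algorithm may use a slightly smaller rational value of~$\Delta$.
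\end{proof}

\subsection{Absorbing inherited errors}

If we round the skeletons of a decomposition tree from the root downwards, each component inherits an error from its parent. These errors could add up along the tree. The next lemma prevents this. It halves the inherited error on all arcs that Algorithm~\ref{alg} may change afterwards.

\begin{lemma}\label{lem:shift}
Let~$x$ be a flow from~$u$ with node demands~$b$ in an acyclic digraph. Let~$v\neq u$ be a node with~$b_v>0$, and let~$\varepsilon\geq-b_v$. One can efficiently compute a flow~$x'$ from~$u$, with demand~$b_v+\varepsilon$ at~$v$ and unchanged demands elsewhere, such that
\begin{enumerate}[(i)]
\item $\supp x'\subseteq\supp x$;
\item $|x'_e-x_e|\leq|\varepsilon|$ for every arc~$e$;
\item $|x'_e-x_e|\leq|\varepsilon|/2$ for every arc~$e$ on a cycle in~$\supp x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We move the demand at~$v$ monotonically from~$b_v$ to~$b_v+\varepsilon$ in several steps. Before each step this demand is positive, so the support~$F$ of the current flow contains a $u$--$v$~path. Regard~$F$ as an undirected graph, with capacity~$1$ on its bridges and~$\frac12$ on its other arcs. A cut separating~$u$ from~$v$ either consists of one bridge or has at least two arcs, so its capacity is at least~$1$. By the max-flow min-cut theorem, there is a half-integral vector~$g$ supported in~$F$ that sends one unit from~$u$ to~$v$, with~$|g_e|$ at most the capacity of~$e$. Negative entries represent flow against the direction of an arc.

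Add~$\alpha\operatorname{sign}(\varepsilon)\,g$ to the current flow. Here~$\alpha>0$ is maximal such that the flow stays nonnegative and the demand at~$v$ does not pass~$b_v+\varepsilon$. The step either reaches this demand or shrinks the support. The support never grows. This proves~(i) and bounds the number of steps by one plus the number of arcs. The step lengths sum to~$|\varepsilon|$, which proves~(ii). An arc on a cycle in the final support was not a bridge in any step, which proves~(iii).
\end{proof}

\subsection{Rounding along a decomposition tree}

Fix a decomposition tree~$T$ of order~$w\geq2$ and a compatible instance. Every skeleton has at most~$w$ arcs. We say that commodity~$i$ \emph{belongs to} a non-leaf node~$\omega$ if it is anchored at~$\omega$ and~$t_i$ is a node of the skeleton~$H_\omega$.

\begin{observation}\label{obs:belong}
We may assume that every commodity belongs to a non-leaf node of~$T$.
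\end{observation}

\begin{proof}
After subdividing, every commodity~$i$ is anchored at some node~$\omega$. If~$\omega$ is a leaf, then~$i$ has only one path. It contributes equally to all total flows and can be ignored. Otherwise, suppose that~$t_i$ is not a node of~$H_\omega$. Then~$t_i$ is an inner node of~$G_{\omega'}$ for a child~$\omega'$ of~$\omega$. Every $s_i$--$t_i$~path visits~$u_{\omega'}$, and every $u_{\omega'}$--$t_i$~path lies in~$G_{\omega'}$. If~$u_{\omega'}=u_\omega$, then~$i$ is anchored at~$\omega'$. If not, we subdivide~$i$ at~$u_{\omega'}$. The first part belongs to~$\omega$, since its paths extend to $s_i$--$t_i$~paths, and the second part is anchored at~$\omega'$. In both cases we continue with~$\omega'$.
\end{proof}

Assign each commodity to one node to which it belongs, and let~$K_\omega$ be the set of commodities assigned to~$\omega$. Consider a commodity assigned to a proper ancestor of~$\omega$. Neither its source nor its sink is an inner node of~$G_\omega$. Each of its paths therefore either uses no arc of~$G_\omega$ or traverses~$G_\omega$ from~$u_\omega$ to~$v_\omega$.

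For a multiflow, let the \emph{through value}~$\xi_\omega$ be the total amount with which these commodities traverse~$G_\omega$. The through value of the root is~$0$, and that of a leaf is the total flow on its arc. For a non-leaf node~$\omega$, we regard the through values of its children as a vector~$\xi^\omega$ on the arcs of~$H_\omega$. The paths of the commodities in~$K_\omega$ project to paths in~$H_\omega$ that start at~$u_\omega$, and so do the traversals of~$G_\omega$. Hence~$\xi^\omega$ is a flow from~$u_\omega$ in~$H_\omega$ with node demands
\begin{equation}\label{eq:local}
b_v=\sum_{i\in K_\omega:t_i=v}d_i+
\begin{cases}
\xi_\omega&\text{if~$v=v_\omega$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Let~$Q$ be the set of all~$\xi\in\R^{V_T}_{\geq0}$ that vanish at the root and for which every~$\xi^\omega$ is a flow with node demands~\eqref{eq:local}. These conditions are linear equations in~$\xi$. Let~$Z\subseteq Q$ be the finite set of vectors of through values of unsplittable multiflows.

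\begin{lemma}\label{lem:topdown}
For every~$\xi\in Q$, one can efficiently compute an unsplittable multiflow whose through values~$\zeta$ satisfy~$\supp\zeta\subseteq\supp\xi$ and~$\|\zeta-\xi\|_\infty\leq2\theta(w)\dmax$.
\end{lemma}

\begin{proof}
Put~$\Theta\coloneqq\theta(w)\dmax$. Working from the root downwards, we determine for each~$\omega$ the set~$S_\omega$ of commodities, assigned to proper ancestors of~$\omega$, that will traverse~$G_\omega$. With~$\zeta_\omega\coloneqq\sum_{i\in S_\omega}d_i$, we ensure that
\begin{equation}\label{eq:induction}
|\zeta_\omega-\xi_\omega|\leq2\Theta,\qquad\text{and}\qquad\zeta_\omega=0\ \text{ if }\ \xi_\omega=0.
\end{equation}
For the root we take~$S_\omega=\emptyset$.

Suppose that~$S_\omega$ has been chosen for a non-leaf node~$\omega$, and let~$\varepsilon\coloneqq\zeta_\omega-\xi_\omega$. If~$\varepsilon=0$, set~$x'\coloneqq\xi^\omega$. Otherwise,~$\xi_\omega>0$ by~\eqref{eq:induction}, and~$\varepsilon\geq-\xi_\omega$. We may then apply Lemma~\ref{lem:shift} to the flow~$\xi^\omega$ and the node~$v_\omega$, and we let~$x'$ be the result. In both cases,~$x'$ is a single-source flow in~$H_\omega$ for the commodities~$K_\omega\cup S_\omega$, where those in~$S_\omega$ are routed from~$u_\omega$ to~$v_\omega$.

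Round~$x'$ to an unsplittable flow~$y$ in~$H_\omega$ by Theorem~\ref{thm:single}(a). For a child~$\omega'$ with arc~$e$ in~$H_\omega$, let~$S_{\omega'}$ be the set of commodities whose path uses~$e$. Thus~$\zeta_{\omega'}=y_e$. If~$e$ lies on a cycle in~$\supp x'$, then
\[
|\zeta_{\omega'}-\xi_{\omega'}|\leq|y_e-x'_e|+|x'_e-\xi^\omega_e|\leq\Theta+|\varepsilon|/2\leq2\Theta.
\]
Otherwise,~$y_e=x'_e$, and~$|\zeta_{\omega'}-\xi_{\omega'}|\leq|\varepsilon|\leq2\Theta$. Finally,~$\xi_{\omega'}=0$ implies~$x'_e=0$ and hence~$y_e=0$. So~\eqref{eq:induction} holds for~$\omega'$.

To obtain the path of a commodity~$i\in K_\omega$ in~$G$, start with its path in~$H_\omega$. Recursively replace the arc of each non-leaf child~$\omega'$ on this path by the $u_{\omega'}$--$v_{\omega'}$~path chosen for~$i$ in~$H_{\omega'}$. The resulting unsplittable multiflow has through values~$\zeta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

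\begin{proof}[Proof of Theorem~\ref{thm:main}]
For~$w=1$, the digraph is series-parallel and Theorem~\ref{thm:MSW} applies. Let~$w\geq2$. Prepare the instance as in Observation~\ref{obs:belong}, and let~$\xi\in Q$ be the vector of through values of the given multiflow. By Lemma~\ref{lem:topdown}, the hypothesis of Lemma~\ref{lem:convex} holds with~$\Delta=2\theta(w)\dmax$. Hence~$\xi$ is a convex combination of vectors~$\zeta\in Z$ with
\[
\|\zeta-\xi\|_\infty\leq4\theta(w)\dmax=100\,(\log w)^{3/2}\dmax.
\]
The coordinates at the leaves of~$T$ are the total arc flows, and restricting to them proves the theorem.
\end{proof}

\begin{remark}
The proof for~$w\geq2$ is algorithmic. Suppose that~$T$, the subdivision into anchored commodities, and arbitrary arc costs are given. Place the costs on the leaves of~$T$. Lemmas~\ref{lem:convex} and~\ref{lem:topdown} then efficiently produce an unsplittable multiflow that satisfies the bound of Theorem~\ref{thm:main} and costs no more than the given multiflow.
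\end{remark}

\section{Incompatible instances}\label{sec:lower}

Lemma~\ref{lem:shift} reroutes flow along arbitrary cycles of a skeleton. This is possible because all commodities in a skeleton have the same source. We now show that one commodity per skeleton with a different source can force errors to accumulate.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,every node/.style={draw,thick,circle,inner sep=0pt,minimum size=3.8ex,fill=gray!15}]
\node (u) at (0,0) {$u$};
\node (p1) at (2,0) {$p_1$};
\node (q1) at (4,0) {$q_1$};
\node (p2) at (6,0) {$p_2$};
\node (q2) at (8,0) {$q_2$};
\node (v) at (10,0) {$v$};
\node (s) at (3,1.5) {$s$};
\node (t) at (7,-1.5) {$t$};
\draw[->,thick] (u)--(p1);
\draw[->,line width=2pt] (p1)--(q1);
\draw[->,thick] (q1)--(p2);
\draw[->,line width=2pt] (p2)--(q2);
\draw[->,thick] (q2)--(v);
\draw[->,thick,dashed] (u)--(s);
\draw[->,thick] (s)--(p1);
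\draw[->,thick] (s)--(p2);
\draw[->,thick] (q1)--(t);
\draw[->,thick] (q2)--(t);
\end{tikzpicture}
\caption{The skeleton used for Theorem~\ref{thm:lower}. The two bold arcs are replaced recursively, and the dashed arc carries no flow.}\label{fig:lower}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let~$H$ be the skeleton in Figure~\ref{fig:lower}, with start node~$u$ and end node~$v$. It consists of the path~$u,p_1,q_1,p_2,q_2,v$ and the five arcs~$(u,s)$, $(s,p_1)$, $(s,p_2)$, $(q_1,t)$, and~$(q_2,t)$. Let~$G_0$ be a single arc. For~$\ell\geq1$, obtain~$G_\ell$ from~$H$ by replacing each of~$(p_1,q_1)$ and~$(p_2,q_2)$ with a copy of~$G_{\ell-1}$. We call these two copies its \emph{halves}. Then~$G_j$ has~$9\cdot2^j-8$ arcs and a decomposition tree of order~$10$.

For every copy of~$H$ in the construction of~$G_j$, introduce a commodity of demand~$1$ from its node~$s$ to its node~$t$. Send half a unit along~$s,p_1,q_1,t$ and half a unit along~$s,p_2,q_2,t$. The halves are traversed, recursively, along~$u,p_1,q_1,p_2,q_2,v$. In the resulting total flow~$x$, every copy of the arc~$(u,s)$ has flow~$0$, and each of the~$2^j$ copies of~$G_0$ has flow~$j/2$.

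Consider an unsplittable multiflow whose total flow~$y$ has a positive coefficient in a convex combination that equals~$x$. It uses no copy of~$(u,s)$. So every commodity that traverses a copy of~$G_\ell$, $\ell\geq1$, from its start node to its end node traverses both of its halves. In addition, the commodity introduced for the top skeleton of this copy traverses at least one half. Some half is therefore traversed by at least one commodity more than the copy itself. Descending from~$G_j$ in this way~$j$ times, we reach a copy~$e$ of~$G_0$ with~$y_e\geq j=x_e+j/2$.
\end{proof}

\end{document}
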